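\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{ques}{Question}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\mathbb A}\newcommand{\bk}{\mathbf k}
\newcommand{\Ccal}{\mathcal C}\newcommand{\Lcal}{\mathcal L}\newcommand{\Mcal}{\mathcal M}
\newcommand{\Hcal}{\mathcal H}\newcommand{\Ocal}{\mathcal O}\newcommand{\Wcal}{\mathcal W}
\newcommand{\Tcal}{\mathcal T}\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Exact weights and higher vanishing for Ekedahl--Oort strata of $A_1$-type}
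\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which automorphic line bundles have a nonzero section, at some level, on a closed Ekedahl--Oort stratum of a Hilbert--Blumenthal variety at an inert prime. We do the same for the flag strata of unitary Shimura varieties of rank two. This answers a question of Koskivirta; earlier work of Koskivirta and of Diamond--Kassaei concerns the rational cone spanned by the weights. We also extend Koskivirta's vanishing theorem from degree $0$ to every cohomological degree.
\end{abstract}

\section{Introduction}

This paper studies the cohomology of automorphic line bundles on strata of two families of Shimura varieties. Fix a totally real field $\mathbf F$ of degree $n\geq2$ and a prime $p$ inert in $\mathbf F$, and put $\FF=\overline{\FF}_p$. Let $X=X_K$ be the special fiber over $\FF$ of a Hilbert--Blumenthal variety for $\mathbf F$, or of the unitary Shimura variety of a hermitian plane over a CM extension $\mathbf E/\mathbf F$ unramified at $p$. The level is hyperspecial at $p$, and its prime-to-$p$ part $K$ is neat.

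We follow the notation of \cite{K}. The embeddings of $\mathbf F$ are indexed by $E_n=\ZZ/n\ZZ$, with Frobenius acting by $i\mapsto i+1$. The parabolic type $R\subset E_n$ is the set of definite places; it is empty in the Hilbert--Blumenthal case. The flag space $Y$ is a $(\PP^1)^R$-bundle over $X$. It carries line bundles $\Lcal(\bk)$ for $\bk\in\ZZ^n$, and a closed stratum $Y_S=\overline{\mathrm{Flag}}(X)_S$ of dimension $|S|$ for each $S\subset E_n$. If $R=\emptyset$, these are the closed Ekedahl--Oort strata and $\Lcal(\bk)=\bigotimes\omega_i^{-k_i}$. We assume $S\neq\emptyset$.

\begin{ques}[{\cite[Question 1]{K}}]
Determine the weights $\bk$ such that $H^0(Y_S,\Lcal(\bk))\ne0$.
\end{ques}

To review what is known, we introduce coordinates. Subsets of $E_n$, and tuples indexed by them, are extended periodically to $\ZZ$. For $s\in S$ let $s^+$ be the next element of $S$, and put
\begin{equation}\label{coord}
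\theta_i=(-1)^{|[i,s^+)\setminus R|}\quad(s\le i<s^+),\qquad a_s=\sum_{s\le i<s^+}\theta_i\,p^{i-s}k_i .
\end{equation}
Call $s$ \emph{odd} if $\theta_s=-1$ and \emph{even} otherwise, and let $O\subset S$ be the set of odd elements. For $J\subset S$ let $\epsilon_J a$ be obtained from $a=(a_s)$ by changing the signs at $J$, and set
\[
\Sigma_d(a)=\sum_{s\in S,\ s\le d}p^sa_s,\qquad
\Ccal_{S,J}=\{\bk\mid \Sigma_d(\epsilon_Ja)\geq0\text{ for all }d\in\ZZ\}.
\]
Note that $(1-p^{-n})\Sigma_d(a)$ is the finite sum over $d-n<s\le d$. The $\Ccal_{S,J}$ are the $2^{|S|}$ admissible homogeneous $S$-adapted $p$-cones of \cite{K}, and $\Ccal_S=\Ccal_{S,\emptyset}$ is the positive one \cite[\S5.1]{K}. Extending results of Diamond--Kassaei \cite{DK1} and Goldring--Koskivirta \cite{GK}, Koskivirta proved:

\begin{thmone}[{\cite[Theorem B]{K}}]
If $H^0(Y_S,\Lcal(\bk))\neq0$, then $\bk\in\Ccal_S$.
\end{thmone}

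Diamond and Kassaei \cite{DK2} later found the rational cone spanned by the weights on every Hilbert--Blumenthal stratum, and noted that their method applies to flag spaces. That cone is cut out in $\Ccal_S$ by $a_s\geq0$ for $s$ even. So it is known when \emph{some power} of $\Lcal(\bk)$ has a section. We decide this for $\Lcal(\bk)$ itself.

For $r\in O$, let $r'<r<r''$ be the neighboring odd elements. Let $\Mcal_S$ be the set of $\bk$ for which there is $m\in\ZZ_{\geq0}^S$ with $m_s=a_s$ for all even $s$ and
\begin{equation}\label{defM}
m_r+2\ \le\ a_r+\max_{r'<t\le r}\ p^{t-r}\Bigl(1+\sum_{s\in S,\ r'\le s<r}\lfloor p^{s-t}m_s\rfloor\Bigr)\qquad\text{for all }r\in O .
\end{equation}
Here $t$ runs over all integers in the interval.

We also need a space of invariants. Let $V$ be the standard representation of $\SL_2$ over $\FF$ and $V^{(e)}$ its $e$th Frobenius twist. To each $r\in O$ attach a copy of $\SL_2$, acting on vector variables $w_r\in V$ and $v_s\in V^{(s-r'-1)}$ for $s\in S\cap(r',r]$. Let $I_S(\bk)$ be the space of $\SL_2^O$-invariant polynomials in all these variables whose monomials satisfy
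\[
\deg v_s=a_s\quad(s\text{ even}),\qquad p\deg w_{r''}-\deg v_r=a_r\quad(r\text{ odd}).
\]
For $O=\emptyset$ put $I_S(\bk)=0$.

\begin{thma}
There is a level $K$ with $H^0(Y_S,\Lcal(\bk))\ne0$ if and only if $\bk\in\Mcal_S$ or $I_S(\bk)\neq0$. More precisely, let $Y_S^\circ$ be any connected component of $Y_S$.
\begin{enumerate}
\item If $\bk\in\Mcal_S$, then $H^0(Y_S^\circ,\Lcal(\bk))\ne0$ for all small enough $K$. If moreover $O\neq\emptyset$, its dimension is unbounded as $K$ shrinks.
\item If $\bk\notin\Mcal_S$, then $H^0(Y_S^\circ,\Lcal(\bk))\simeq I_S(\bk)$ for every $K$.
\end{enumerate}
\end{thma}

For the Hilbert--Blumenthal variety itself, this follows from \cite{DK1} and the existence of CM forms. The difficulty comes from the even elements, which make the answer depend on the $p$-adic digits of the weight. For example, take $n=4$, $R=\{1,2,3\}$ and $S=E_4$. The weights
\[
(p^3-1,\,p^2-1,\,p-1,\,0)\qquad\text{and}\qquad(0,\,p^2-1,\,p-1,\,0)
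\]
both lie in the rational cone of weights. The first occurs, because \eqref{defM} holds with $m_4=0$ and $t=3$. The second occurs at no level.

Our second result shows that the remaining cones $\Ccal_{S,J}$ control higher cohomology. The stratum $Y_S$ is proper, except possibly when $R=\emptyset$ and $S=E_n$. In that case we use a smooth projective toroidal compactification and the canonical extension of $\Lcal(\bk)$.

\begin{thmb}
Let $q\geq0$. If $H^q(Y_S,\Lcal(\bk))\ne0$, then $\bk\in\Ccal_{S,J}$ for some $J\subset S$ with $|J|\le q$. One can choose $J$ to contain every even $s$ with $a_s<0$.
\end{thmb}

For $q=0$ this gives Theorem 1 and the bound of \cite{DK2}. Higher vanishing theorems on the whole special fiber of PEL Shimura varieties are due to Lan--Suh \cite{LSu} and Alexandre \cite{Al}, under lower bounds on $p$. Theorem B needs no such bound. We do not claim that it is optimal for $q>0$. Its first assertion holds for every unramified $p$ (\S\ref{general}). Theorem A is proved only for inert $p$, the setting in which the question is posed in \cite{K}.

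The paper is organized as follows. In section 2 we write each stratum as a product of projective bundles over another Shimura variety, following Helm \cite{He} and Tian--Xiao \cite{TX}. The direct image of $\Lcal(\bk)$ then comes from a representation of Frobenius thickenings of a Borel subgroup of $\SL_2$. In section 3 we filter this representation by induced modules and find a simple submodule that matches the filtration. In section 4 the filtration gives vanishing, and the submodule turns CM forms into sections; this proves Theorem A. Section 5 proves Theorem B.

\section{Shimura varieties}

\subsection{Preliminaries}
In the unitary case, $X$ is the moduli space of abelian varieties $A$ of dimension $2n$ with an $\Ocal_{\mathbf E}$-action of given signature, a prime-to-$p$ polarization and a level structure. The map $A\mapsto A\otimes_{\Ocal_{\mathbf F}}\Ocal_{\mathbf E}$ is finite \'etale from a Hilbert--Blumenthal variety to a unitary one with $R=\emptyset$. The derived groups agree, so it identifies connected components for a cofinal system of levels. It respects the strata and the line bundles. Hence we may assume that $X$ is unitary.

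We use the following standard facts. The derived group is $G^1=\SL_1(D)$, for a quaternion algebra $D/\mathbf F$ which is split at $p$ and whose ramified real places are $R$. The variety $X$ has a smooth model over $W(\FF)$. This model is projective unless $D$ is split, in which case it has smooth toroidal compactifications and satisfies the Koecher principle. The two geometric fibers have the same connected components, and regular functions on a component are constant. If $R\neq E_n$, then $G^1(\Ad_f^p)$ preserves each component of the tower $(X_K)_K$.

For an embedding $\tau$ of $\mathbf E$, let $\Hcal_\tau$ be the $\tau$-part of the Dieudonn\'e crystal of $A$. Let $H_\tau$ be its value on $X$, and $d_\tau\in\{0,1,2\}$ the rank of the Hodge subbundle $\omega_\tau\subset H_\tau$. By neatness, the flat bundle $\det H_\tau$ has trivial monodromy over $\mathbb C$. It is therefore trivial on the integral model and on $X$, and we fix a trivialization. The polarization gives $H_{\bar\tau}\simeq H_\tau^\vee\simeq H_\tau$, so we may write $H_i$ for $i\in E_n$. Along an interval of indices we always use embeddings that are successive Frobenius translates.

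\subsection{The flag space}\label{flag}
If $i\in R$, then $F$ or $F/p$ gives an isomorphism $H_i^{(p)}\simeq H_{i+1}$. If $i\notin R$, then $F\colon H_i^{(p)}\to H_{i+1}$ has kernel $\omega_i^{(p)}$. On $Y=\prod_{i\in R}\PP(H_i)$ we define lines $L_i\subset H_i$ and $M_{i+1}\subset H_{i+1}$:
\begin{itemize}
\item for $i\in R$, $L_i$ is the tautological line and $M_{i+1}\simeq L_i^p$ is the image of $L_i^{(p)}$;
\item for $i\notin R$, $L_i=\omega_i$ and $M_{i+1}\simeq L_i^{-p}$ is the image of $F$.
\end{itemize}
Then $\Lcal(\bk)=\bigotimes L_i^{-k_i}$, and $Y_S$ is the intersection of the divisors $Z_i=\{L_i=M_i\}$ for $i\notin S$. Every stratum meets every component of $Y$ \cite[\S2.2]{K}. The $Z_i$ avoid the toroidal boundary $\partial$. From the definitions,
\begin{equation}\label{restr}
\Lcal(\bk)|_{Y_S}\simeq\bigotimes_{s\in S}L_s^{-\theta_sa_s}.
\end{equation}

By Kodaira--Spencer, differentiating the lines $L_i$ with the Gauss--Manin connection gives $\bigoplus L_i^2\simeq\Omega_Y^1(\log\partial)$. Since $M_i$ is horizontal, the conormal bundle of $Z_i$ is the $i$th summand. So the $Z_i$ are smooth and transversal, and
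\begin{equation}\label{KS}
\Omega^1_{Y_S}(\log\partial)\simeq\bigoplus_{s\in S}L_s^2 .
\end{equation}

\subsection{Changing the signature}
The following is a version for flag strata of the isogeny construction of \cite{He,TX}.

\begin{proposition}\label{structure}
There is a unitary Shimura variety $X'$ of parabolic type $E_n\setminus O$ and a Hecke-equivariant isomorphism
\[
Y_S\simeq Y'_S=\prod_{s\in S\setminus O}\PP(H'_s)\qquad(\text{fiber product over }X')
\]
that identifies $(H_s,L_s)$ with $(H'_s,L'_s)$ for all $s\in S$.
\end{proposition}

\begin{proof}
We work with crystals on the smooth scheme $Y_S$, whose Frobenius is $\phi$. Fix $s\in S$. Put $\Lambda_0=\phi^*\Hcal_s$. Let $\Lambda_{-1}\subset\Lambda_0$ be the preimage of the horizontal line $L_s^{(p)}\subset\Lambda_0/p$, and put $\Lambda_{m+2}=p^{-1}\Lambda_m$. These are locally free crystals.

Use $F$ to identify $\Hcal_{i+1}[1/p]$ with $\phi^*\Hcal_i[1/p]$. According as $d_i=0,1,2$, the lattice $\Hcal_{i+1}$ is $\phi^*\Hcal_i$, or $p^{-1}$ times the preimage of $L_i^{(p)}$, or $p^{-1}\phi^*\Hcal_i$. We have $L_i=M_i$ for $s<i<s^+$. By induction, for $s<i\le s^+$ and $m=d_s+\dots+d_{i-1}$,
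\begin{equation}\label{lattice}
\Hcal_i=(\phi^{i-s-1})^*\Lambda_m,\qquad M_i=\text{the image of }(\phi^{i-s-1})^*\Lambda_{m-1}.
\end{equation}

The sum of the $d_i$ over $[s,s^+)$ is odd exactly when $s\in O$. So we can choose $d_i'$ with the same sum, all in $\{0,2\}$ except that $d'_s=1$ if $s\in O$. Define $\Hcal'_i$ and $M'_i$ by \eqref{lattice} with $d'$ in place of $d$. Nothing changes at $i=s^+$. Put $L'_s=L_s$, and $L'_i=M'_i$ for $s<i<s^+$. Do this for all $s\in S$, and take dual lattices at the conjugate embeddings.

Since $0\le d'_i\le2$, the result is a self-dual Dieudonn\'e crystal of signature $d'$, with Hodge line $L'_i$ whenever $d'_i=1$. On a smooth $\FF$-scheme the Dieudonn\'e functor is an equivalence \cite[Main Theorem 1]{dJ}. We thus get an abelian scheme $A'$ with a $p$-power quasi-isogeny to $A$. It inherits the $\Ocal_{\mathbf E}$-action, a prime-to-$p$ polarization and the level structure. The moduli space $X'$ of such objects is smooth over $W(\FF)$ and nonempty. Lifting a point to characteristic $0$ shows that it is attached to a hermitian plane of signature $d'$.

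We have defined a map $Y_S\to Y'_S$. The construction is symmetric in $d$ and $d'$, which gives the inverse. Finally, every $i\notin S$ is a definite place for $X'$, so the equations $L'_i=M'_i$ just express these $L_i'$ in terms of the $L'_s$ with $s\in S$. Hence $Y'_S$ is the stated product.
\end{proof}

\section{Frobenius kernels}

\subsection{Induced modules}
We refer to \cite[II.3, II.9]{J} for the facts recalled here. Let $G=\SL_2$, with diagonal torus $T$. Let $\ell,\ell'\subset V$ be the lines of weights $1$ and $-1$. Let $B_i$ be the scheme-theoretic stabilizer of $\ell^{(i)}\subset V^{(i)}$; it is the product of the Borel subgroup $B_0$ and the $i$th Frobenius kernel. Write $[c]$ for the character of $B_i$ of weight $c\in p^i\ZZ$, and $\sL(\mu)\subset\Sym^\mu V$ for the simple $G$-module of highest weight $\mu$. If $\mu=\sum\mu_lp^l$ in base $p$, then $\sL(\mu)=\bigotimes\Sym^{\mu_l}V^{(l)}$ by Steinberg's theorem. The simple $B_i$-modules are the $\sL(\mu)\otimes[p^ib]$ with $0\le\mu<p^i$.

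Fix $g\geq0$. For $0\le i\le g$, $0\le\mu<p^i$ and $b\in\ZZ$, put
\[
N(i,\mu,b)=\Ind_{B_i}^{B_g}\bigl(\sL(\mu)\otimes[p^ib]\bigr).
\]
This induction is exact, and $N(i,\mu,b)$ has highest weight $\mu+p^ib+2(p^g-p^i)$. Restriction of sections from $\PP^1$ to the subscheme $B_i/B_0$, of length $p^i$, gives an embedding
\begin{equation}\label{embed}
\sL(\mu)\subset\Sym^\mu V\hookrightarrow\Ind_{B_0}^{B_i}[-\mu].
\end{equation}
It is an isomorphism for $\mu=p^i-1$.

Now let $W=\bigotimes_j\Sym^{a_j}V^{(e_j)}$ with $a_j,e_j\geq0$, and define
\[
\sigma_i(W)=\sum_j\lfloor p^{e_j-i}a_j\rfloor,\qquad
u(W)=\max_{0\le i\le g}\Bigl\lfloor\frac{\sigma_i(W)+1}{p^{g-i}}\Bigr\rfloor-1 .
\]

\begin{proposition}\label{filtration}
The $B_g$-module $W$ has a finite filtration each of whose graded pieces embeds in some $N(i,\mu,b)$ with
\begin{equation}\label{bound}
b+2(p^{g-i}-1)\le\sigma_i(W).
\end{equation}
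\end{proposition}

\begin{proof}
The composition factors of $\Sym^aV$ are modules $\sL(c)$ with $c\le a$. If $c$ has digits $c_l$, then $\sL(c)^{(e)}$ embeds in $\bigotimes_l(V^{(l+e)})^{\otimes c_l}$, whose invariant $\sigma_i$ is $\lfloor p^{e-i}c\rfloor$. So we may assume $W=V^{(l_1)}\otimes\dots\otimes V^{(l_m)}$ with $l_1\geq\dots\geq l_m$.

We show by induction on $m$ that such a $W$ is filtered by modules $N(i,\mu,b)$ satisfying \eqref{bound}. For $m=0$ we have $W=N(g,0,0)$. Let $N(i,\mu,b)$ be a graded piece of $W$, and tensor it with $V^{(l)}$, where $l\le l_m$.

\emph{Case $l\geq i$.} As a $B_i$-module, $V^{(l)}$ is filtered by $[\pm p^l]$. We get the pieces $N(i,\mu,b\pm p^{l-i})$, while $\sigma_i$ increases by $p^{l-i}$.

\emph{Case $l<i$ and $\mu+p^l<p^i$.} All composition factors of $\sL(\mu)\otimes V^{(l)}$ have highest weight $\mu'<p^i$. We get pieces $N(i,\mu',b)$.

\emph{Case $l<i$ and $\mu=\mu'+p^i-p^l$ with $0\le\mu'<p^l$.} By \eqref{embed},
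\[
\sL(\mu)=\sL(\mu')\otimes\sL(p^{i-l}-1)^{(l)}=\Ind_{B_l}^{B_i}\bigl(\sL(\mu')\otimes[p^l-p^i]\bigr).
\]
So $N(i,\mu,b)=N(l,\mu',b')$ for some $b'$. Its highest weight is at most that of $W$, which equals $p^l\sigma_l(W)$ because $l\le l_m$. Hence $(l,\mu',b')$ satisfies \eqref{bound}, and the first case applies.
\end{proof}

\subsection{A simple submodule}

\begin{proposition}\label{socle}
For some $\mu<p^g$, the $B_g$-module $W$ contains $\sL(\mu)\otimes[p^gu(W)]$.
\end{proposition}

\begin{proof}
Write $u=u(W)$ and $\sigma_i=\sigma_i(W)$. Choose $i$ attaining the maximum that defines $u$, and put $\tau=\sigma_0-p^i\sigma_i$. If $\tau\geq p^i$, then $i=0$ also attains it. So we may assume $\tau<p^i$.

For $a'<p^e$, multiplication embeds $\Sym^{a'}V\otimes\Sym^{a''}V^{(e)}$ in $\Sym^{a'+p^ea''}V$. Hence $W\supset W'\otimes W''^{(i)}$, for $G$-modules $W'$ and $W''$ of highest weights $\tau$ and $\sigma_i$. A highest weight vector of $W''$ generates a $B_{g-i}$-module with weights at least $\sigma_i-2(p^{g-i}-1)$. Twisting it and tensoring with $W'$, we get a nonzero $B_g$-submodule of $W$ all of whose weights exceed
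\[
p^i(\sigma_i+1)-2p^g\ \geq\ p^g(u-1).
\]
A simple submodule $\sL(\mu)\otimes[p^gu']$ of it therefore has $u'\geq u$.

This simple module embeds in some $N(j,\nu,b)$ satisfying \eqref{bound}. By Frobenius reciprocity it maps onto $\sL(\nu)\otimes[p^jb]$, so it has a weight at most $p^jb$. Thus $p^g(u'-1)<p^j(\sigma_j+2)-2p^g$. This says $p^{g-j}(u'+1)\le\sigma_j+1$, so $u'\le u$.
\end{proof}

\begin{lemma}\label{eval}
Let $\sL(\mu)\otimes[p^gu]$ be a simple $B_g$-submodule of $\Sym^cV\otimes W$. The kernel of its map to $(V/\ell')^{c}\otimes W$ is contained in the kernel of $\sL(\mu)\to(V/\ell')^\mu$.
\end{lemma}

\begin{proof}
The first map is nonzero, because the $B_0$-orbit of $\ell'$ is dense in $\PP^1$. It is equivariant for the stabilizer of $\ell'$ in $B_g$. This group contains $T$, and under it the highest weight vector generates $\sL(\mu)$. So the kernel lies in the sum of the other weight spaces, which is the kernel of the second map.
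\end{proof}

\section{Weights of mod $p$ automorphic forms}

We now prove Theorem A. By Proposition \ref{structure} and \eqref{restr}, we may assume $R=E_n\setminus O$. If $a_s<0$ for an even $s$, then both $H^0$ and $I_S(\bk)$ vanish. If $O=\emptyset$, then $Y_S^\circ=(\PP^1)^S$ and the theorem is clear. We exclude these two cases. In this section $X$ denotes one connected component, chosen compatibly as $K$ varies.

For $r\in O$ put $g_r=r-r'-1$. For $r'<j\le r$, the bundle $H_j$ is the $(j-r'-1)$th Frobenius twist of $H_{r'+1}$. So the line $\omega_r\subset H_r$ reduces the structure group of $H_{r'+1}$ to $B_{g_r}$. We denote a $B_{g_r}$-module and the associated vector bundle on $X$ by the same symbol; thus $[p^{g_r}]=\omega_r$. Then $H^0(Y_S^\circ,\Lcal(\bk))=H^0(X,\Wcal)$, where
\[
\Wcal=\bigotimes_{r\in O}W_r\otimes\omega_r^{a_r},\qquad W_r=\bigotimes_{s\in S,\ r'<s<r}\Sym^{a_s}V^{(s-r'-1)} .
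\]
Put $u_r(c)=u(\Sym^cV\otimes W_r)$, computed with $g=g_r$. In \eqref{defM} we may round each $m_r$ with $r\in O$ down to a multiple $pc_{r''}$ of $p$, without changing the right-hand sides. Hence $\bk\in\Mcal_S$ if and only if there is $c\in\ZZ_{\geq0}^O$ with
\begin{equation}\label{crit}
a_r+u_r(c_r)-pc_{r''}\geq1\qquad\text{for all }r\in O.
\end{equation}

\subsection{An inseparable cover}
Let $\widetilde X=Y_{O+1}$. It classifies lines $\lambda_r\subset H_{r'+1}$ whose $g_r$th twist is $\omega_r$, that is, reductions from $\prod B_{g_r}$ to $\prod B_0$. It is smooth, and $\pi\colon\widetilde X\to X$ is a finite flat homeomorphism. The divisor $\{\lambda_r=M_{r'+1}\}$ is cut out by a section $h_r$ of $\omega_{r'}^p\lambda_r^{-1}$. These divisors are smooth, nonempty and transversal. The weights of the $h_r$ span a sublattice of index $p^n-1$ in the lattice of monomials in the $\lambda_r$.

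The next lemma is essentially due to Diamond and Kassaei \cite{DK1}.

\begin{lemma}\label{DK}
Let $f\neq0$ be a section of $\bigotimes\lambda_r^{y_r}$ on $\widetilde X$, and let $h_r^{c_r}$ be the largest power of $h_r$ dividing $f$. Then either $f\in\FF\cdot\prod h_r^{c_r}$, or $y_r+c_r-p^{g_r+1}c_{r''}\geq1$ for all $r$.
\end{lemma}

\begin{proof}
After dividing, we may assume $c=0$. We must show that $y=0$ or all $y_r>0$. If $|O|=1$, then $\widetilde X$ is a proper curve, and $\deg\lambda_r>0$ because the section $h_r$ of $\lambda_r^{p^n-1}$ has zeros. The claim follows.

Otherwise, $h_{r''}$ cuts out a stratum in which $r'+1$ is even, with coordinate $p^{g_r+1}y_{r''}-y_r$. Since $f$ is nonzero on it, Proposition \ref{structure} gives $p^{g_r+1}y_{r''}\geq y_r$. Going around the cycle, we find that all $y_r\geq0$, and that all vanish if one does.
\end{proof}

\begin{lemma}\label{key}
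Let $z\in\ZZ^O$. Suppose that $\bigotimes_rN(i_r,\mu_r,b_r)\otimes\omega_r^{z_r}$ has two independent sections on $X$. Then there is $c\in\ZZ_{\geq0}^O$ such that
\[
b_r+\lfloor c_r/p^{i_r}\rfloor+p^{g_r-i_r}(z_r-pc_{r''})\geq1\qquad\text{for all }r .
\]
\end{lemma}

\begin{proof}
By \eqref{embed}, the bundle embeds in $\pi_*\bigotimes\lambda_r^{y_r}$ with $y_r=p^{g_r}z_r+p^{i_r}b_r-\mu_r$. At most one monomial in the $h_r$ has this weight. So some section $f$ satisfies the inequalities of Lemma \ref{DK}.

Locally on $X$, choose a basis of $H_{r'+1}$ whose first vector spans $M_{r'+1}$. Then $\lambda_r$ is spanned by $(1,h_r)$ near the zeros of $h_r$, and the $r$th factor of $\pi$ extracts the $p^{g_r}$th root $h_r$ of a function on $X$. The image of \eqref{embed} consists of polynomials of degree at most $\mu_r$ in $h_r$. Hence $f=\sum f_\alpha h_r^\alpha$, where $0\le\alpha<p^{g_r}$ runs over the integers whose residue modulo $p^{i_r}$ is at most $\mu_r$, and the $f_\alpha$ are functions on the product of the other factors of $\pi$.

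The largest power of $h_r$ dividing such a sum has exponent congruent modulo $p^{g_r}$ to one of these $\alpha$. So the residue of $c_r$ modulo $p^{i_r}$ is at most $\mu_r$, that is, $c_r-\mu_r\le p^{i_r}\lfloor c_r/p^{i_r}\rfloor$. Substitute this in Lemma \ref{DK} and divide by $p^{i_r}$.
\end{proof}

\begin{proposition}\label{bounded}
If $\bk\notin\Mcal_S$, then $\dim H^0(X,\Wcal)$ is bounded independently of $K$.
\end{proposition}

\begin{proof}
Filter each $W_r$ by Proposition \ref{filtration}. Suppose a graded piece of $\Wcal$ has two independent sections. Lemma \ref{key} and \eqref{bound} give
\[
\sigma_{i_r}(W_r)+\lfloor c_r/p^{i_r}\rfloor+1\geq p^{g_r-i_r}(2-a_r+pc_{r''})\qquad\text{for all }r.
\]
This implies \eqref{crit}, a contradiction. So the dimension is at most the number of graded pieces.
\end{proof}

\subsection{Proof of Theorem A(1)}

\begin{lemma}\label{CM}
Let $y_r\geq1$ and $0\le\mu_r<p^{g_r}$, and put $\mathcal E=\bigotimes\sL(\mu_r)\otimes\omega_r^{y_r}$. Then $\dim H^0(X,\mathcal E)$ is unbounded as $K$ shrinks.
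\end{lemma}

\begin{proof}
By Steinberg's theorem, $\mathcal E=\bigotimes_{j\in R}\Sym^{b_j}H_j\otimes\bigotimes\omega_r^{y_r}$ for some $b_j\geq0$. This bundle extends to the integral model, so it suffices to work over $\mathbb C$.

Let $Q$ be a nonempty finite set of finite places of $\mathbf F$, prime to $p$ and containing those where $D$ ramifies. Choose a CM extension $\mathbf E'/\mathbf F$ that is unramified at $p$ and nonsplit at $Q$. We claim that $\mathbf E'$ has a unitary Hecke character $\chi$ such that:
\begin{itemize}
\item $\chi$ is $(z/|z|)^{y_r-1}$ at $r\in O$, and $(z/|z|)^{b_j+1}$ at $j\in R$;
\item $\chi$ is unramified at $p$, and nontrivial on the norm one units at each place of $Q$.
\end{itemize}
Indeed, prescribe such a character on $\mathbf E'^\times_\infty$ and on the local units above $Q\cup\{p\}$. It kills a finite index subgroup of $\Ocal_{\mathbf E'}^\times$, since the real units have finite index. By Chevalley's theorem \cite{Che}, this subgroup contains a congruence subgroup of modulus prime to $Q\cup\{p\}$. So the prescribed character defines a character of an open subgroup of the idele class group, which we extend.

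The automorphic induction of $\chi$ is cuspidal and unramified at $p$. It is supercuspidal at $Q$, and has weights $y_r$ and $b_j+2$ at infinity. So it transfers to a representation $\Pi$ of $D^\times$ \cite[\S\S12, 16]{JL}. Consider the vector-valued holomorphic forms in $\Pi$ fixed by the hyperspecial subgroup $K_p$. Weak approximation for reduced norms gives
\[
D^\times(\Ad)=D^\times\cdot G^1(\Ad)\cdot D_\infty^{\times,\circ}\,K_p\,D^\times(\Ad_f^p),
\]
so these forms do not all vanish on $G^1(\Ad)$. Their restrictions are sections of $\mathcal E$ on the connected tower. They span an infinite-dimensional space, since at a split place $\Pi_v$ has no finite-dimensional subquotient under $\SL_2$.
\end{proof}

Let $\bk\in\Mcal_S$. The function $u_r$ is nondecreasing and $u_r(c)-c$ is bounded above. So \eqref{crit} has finitely many solutions, and we take a maximal one $c$. Then $y_r=a_r+u_r(c_r)-pc_{r''}$ lies in $[1,p]$, since otherwise $c_{r''}$ could be increased.

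Proposition \ref{socle} gives submodules $\sL(\mu_r)\otimes\omega_r^{u_r(c_r)}\subset\Sym^{c_r}V\otimes W_r$. Composing with the projections $H_{r'+1}\to H_{r'+1}/M_{r'+1}=\omega_{r'}^p$, we obtain
\[
\psi\colon\mathcal E=\bigotimes\sL(\mu_r)\otimes\omega_r^{y_r}\longrightarrow\Wcal .
\]
By Lemma \ref{CM}, it suffices to bound $\dim H^0(X,\ker\psi)$.

Where no $h_r$ vanishes, the pair $(\lambda_r,M_{r'+1})$ is locally isomorphic to $(\ell,\ell')$. So by Lemma \ref{eval}, $\ker\psi$ is contained in the kernel of
\[
\bigotimes\Sym^{\mu_r}H_{r'+1}\otimes\omega_r^{y_r}\longrightarrow\bigotimes\omega_r^{y_r+p\mu_{r''}} .
\]
Apply the projections one at a time. The kernel of $\Sym^{\mu}H_{r+1}\to\omega_r^{p\mu}$ is $\Sym^{\mu-1}H_{r+1}\otimes\omega_r^{-p}$. Hence the kernel above is filtered, independently of $K$, by bundles $\bigotimes N(g_r,\nu_r,0)\otimes\omega_r^{z_r}$ in which $z_r\le p^{r''-r}$ for all $r$ and $z_{r_0}\le0$ for some $r_0$.

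Suppose one of them has two independent sections. Lemma \ref{key} gives integers $\beta_r\geq0$ with
\[
p^{r''-r}\beta_{r''}\le z_r-1+\beta_r\qquad\text{for all }r.
\]
Thus $p^{r''-r}(\beta_{r''}-1)\le\beta_r-1$. It follows that all $\beta_r\le1$, and that $\beta_r=0$ implies $\beta_{r''}=0$. So $\beta$ is constant, equal to $0$ or $1$. Both values violate the inequality at $r_0$. This bounds $\dim H^0(X,\ker\psi)$ and proves Theorem A(1). \qed

\subsection{Proof of Theorem A(2)}
Let $U\subset X$ be the open set over which no $h_r$ vanishes, and $U_\infty$ its limit over all $K$. The next proof uses stabilizers of points under Hecke operators, an idea of Chai \cite{Cha}.

\begin{lemma}\label{Hecke}
Let $\Delta\subset G^1(\Ad_f^p)$ be an open normal subgroup. Every $\Delta$-invariant regular function $\varphi$ on $U_\infty$ is constant.
\end{lemma}

\begin{proof}
The group $\SL_2(\mathbf F_v)$ has no proper open normal subgroup. So $\Delta$ contains every element that is close enough to $1$ at the finite places where $D$ ramifies.

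Let $x\in U_\infty(\FF)$, with abelian variety $A$. On its Dieudonn\'e module let $F'$ be $F/p$ on the summands with $d_\tau=2$, and $F$ on the others. Since $x$ lies over $U$, all high powers of $F'$ have rank one modulo $p$ on each summand. So each summand splits into a line on which $F'$ is bijective and a line on which it is topologically nilpotent. The polarization pairs lines of opposite kinds. As $p^n\geq4$, there is $u\in\Ocal_{\mathbf F,p}^\times$ with $u^2\not\equiv1\pmod p$. Acting by $u$ and $u^{-1}$ on the two kinds of lines gives a unitary automorphism of $A[p^\infty]$ of determinant $1$.

By Tate's theorem at $p$ \cite{WM}, $\mathrm{End}_{\mathbf E}(A)\otimes\mathbb Q_p=\mathbf E_p\times\mathbf E_p$. So the unitary self-quasi-isogenies of $A$ of determinant $1$ form a one-dimensional torus over $\mathbf F$, and such a torus satisfies weak approximation. Choose an element close to $(u,u^{-1})$ at $p$, and close to $1$ at the finite places where $D$ ramifies. It defines an element of $\Delta$ that fixes $x$. By \eqref{KS}, its eigenvalues on the cotangent space at $x$ are conjugates of $u^{\pm2}$ modulo $p$, and none is $1$. Hence $d\varphi(x)=0$.

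This holds for all $x$, so $\varphi$ is the $p$th power of an invariant function of the same level. Iterating, we see that $\varphi$ is constant.
\end{proof}

Let $\Tcal\to X$ classify a basis of determinant $1$ of each $H_{r'+1}$ and a generator $v_r$ of each $\omega_r$. In these bases $v_r$ is a vector in $V^{(g_r)}$, and $v_{r'}^{-p}$ is a vector $w_r\in V$ spanning $M_{r'+1}$. This defines a map $\Phi\colon\Tcal\to\prod_r(V\times V^{(g_r)})$, equivariant for $\SL_2^O\times\mathbb G_m^O$. A section of $\Wcal$ is an $\SL_2^O$-invariant function of a point of $\Tcal$ and of vectors $v_s$ for $s$ even, of degree $a_s$ in $v_s$ and of degree $-a_r$ in the generator $v_r$. So pullback gives a map
\[
\Phi^*\colon I_S(\bk)\longrightarrow H^0(X,\Wcal).
\]

Let $\widetilde\Phi\colon\widetilde\Tcal\to\prod(V\times V)$ be the base change of $\Phi$ along the Frobenius maps $x_r\mapsto v_r=x_r^{(g_r)}$. Then $\widetilde\Tcal$ lies over $\widetilde X$, the vector $x_r$ spans $\lambda_r$, and $h_r=\det(w_r,x_r)$. Among tuples of nonzero vectors, the group $\SL_2^O\times\mathbb G_m^O$ is transitive on each locus where a given set of these determinants vanishes and the others do not. Indeed, the $\SL_2$-orbit of $(w_r,x_r)$ is given by the determinant if that is nonzero, and otherwise by the ratio $w_r/x_r$; the torus scales these $|O|$ numbers by independent characters. Hence the image of $\widetilde\Phi$ contains the complement of a closed subset of codimension $2$. In particular $\Phi^*$ is injective.

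Now let $\bk\notin\Mcal_S$ and $f\in H^0(X,\Wcal)$. By Proposition \ref{bounded}, $\varinjlim_KH^0(X,\Wcal)$ is a finite-dimensional smooth representation of $G^1(\Ad_f^p)$. So some open normal subgroup $\Delta$ fixes $f$ and our trivializations of the $\det H_i$. Over $\pi^{-1}(U)$ the vectors $x_r,w_r$ form a basis, and there is a unique expansion
\[
f=\sum_\alpha f_\alpha\prod_{s\text{ even}}\det(v_s,x_r^{(e)})^{\alpha_s}\det(v_s,w_r^{(e)})^{a_s-\alpha_s}.
\]
Here $r'<s<r$ and $e=s-r'-1$. Each $f_\alpha$ is a $\Delta$-invariant section of a monomial in the $\lambda_r$.

The quotient of $f_\alpha^{p^n-1}$ by a suitable Laurent monomial in the $h_r$ is an invariant function. A $p$-power of it descends to $U$, so it is constant by Lemma \ref{Hecke}. The divisors of the $h_r$ are reduced, nonempty and without common components. Therefore $f_\alpha$ is itself a constant times a Laurent monomial in the $h_r$.

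So $f=\widetilde\Phi^*P$, where $P$ is a polynomial in the $w_r,x_r,v_s$ divided by powers of the $\det(w_r,x_r)$. Since $f$ is regular, our description of the image of $\widetilde\Phi$ shows that $P$ is a polynomial. The sheaf $\Ocal_{\widetilde\Tcal}$ is free over $\Ocal_\Tcal$, on the monomials in the coordinates of the $x_r$ with exponents less than $p^{g_r}$. Since $f$ comes from $\Tcal$ and $\Phi$ is dominant, $P$ involves $x_r$ only through $v_r$. By dominance, $P$ has the same invariance and homogeneity as $f$. Thus $P\in I_S(\bk)$, and $\Phi^*$ is surjective. \qed

\section{Cohomology vanishing in higher degree}

\subsection{The index of a weight}
We use the coordinates \eqref{coord} and write $\Lcal_a$ for the bundle \eqref{restr}. View $\Ccal_S$ as the closed convex cone in $\mathbb R^S$ where all $\Sigma_d\geq0$. It contains the basis vectors $e_s$. Define
\[
\nu_S(a)=\min\{|J|\ :\ \epsilon_Ja\in\Ccal_S\},\qquad \nu_\emptyset=0.
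\]

\begin{lemma}\label{Lip}
For $a\in\ZZ^S$ and $s\in S$, one has $\nu_S(a\pm2e_s)\geq\nu_S(a)-1$.
\end{lemma}

\begin{proof}
Let $J$ compute the left side and put $b=\epsilon_Ja$. Then $b+2e_s\in\Ccal_S$. We show that changing at most one sign brings $b$ into $\Ccal_S$. This is clear if $b\geq0$. Otherwise let $t\in[s,s+n)$ be the first index with $b_t<0$, and change the sign there to get $b'\geq b+2e_t$. For $t\le d<s+n$ we have $\Sigma_d(e_t)\geq\Sigma_d(e_s)$, so $\Sigma_d(b')\geq0$. In particular $\Sigma_{s-1}(b')\geq0$, by periodicity. The entries of $b'$ in $[s,t)$ are nonnegative, which gives the remaining inequalities.
\end{proof}

Let $s\in S$ and $t=s^+$. The divisor $Y_{S\setminus t}\subset Y_S$ is cut out by a section of weight $\eta_s=p^{t-s}e_s+\theta_te_t$. Write $\bar a$ for the restriction of a weight $a$ to this divisor. If $|S|\geq2$, then $\bar a_s=\theta_ta_s+p^{t-s}a_t$, and the other coordinates do not change.

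\begin{lemma}\label{res}
One has $\nu_{S\setminus t}(\bar a)\geq\nu_S(a)$ if $a_s\geq0$, and $\nu_{S\setminus t}(\bar a)\geq\nu_S(a)-1$ in general.
\end{lemma}

\begin{proof}
This is clear if $|S|=1$. Otherwise let $\bar\epsilon$ be signs with $\bar\epsilon\bar a\in\Ccal_{S\setminus t}$. Put $\epsilon_t=\bar\epsilon_s$, let $\epsilon_s=-1$ exactly when $a_s<0$, and keep the other signs. Then $p^s\epsilon_sa_s+p^t\epsilon_ta_t\geq p^s\bar\epsilon_s\bar a_s$. So $\Sigma_d(\epsilon a)\geq0$ for all $d\in S$ not congruent to $s$. It also holds for $d=s$, because $\epsilon_sa_s\geq0$.
\end{proof}

\subsection{Asymptotic vanishing}

\begin{lemma}\label{asymp}
If $q<\nu_S(a)$, then $H^q(Y_S,\Lcal_a^{m})=0$ for all large $m$.
\end{lemma}

\begin{proof}
If $Y$ is proper, let $\mathcal A$ be an ample bundle of the form $\Lcal(\bk_0)$. Otherwise let $\mathcal A=\bigotimes\omega_i$. For fixed $S$ and $b$, and $N$ large,
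\begin{equation}\label{Serre}
H^q(Y_S,\Lcal_b\otimes\mathcal A^{-N})=0\qquad\text{for }q<|S|.
\end{equation}
This follows from Serre duality and Serre vanishing. On a toroidal compactification we apply the latter on the minimal compactification, where subcanonical extensions have no higher direct images \cite{LSt}.

Fix a large constant $C$, depending only on $p$ and $n$. Choose $N$ such that \eqref{Serre} holds for all $S$ and all $b$ with $\max|b_s|\le C$. We claim that, for all $S$ and all $b\in\ZZ^S$,
\[
H^q(Y_S,\Lcal_b\otimes\mathcal A^{-N})=0\qquad\text{for }q<\nu_S(b).
\]
We use induction on $|S|$, then on $\sum|b_s|$. We may assume that the largest entry $|b_s|$ exceeds $C$. Let $\delta$ be the sign of $b_s$, and put $t=s^+$ and $b'=b-\delta\eta_s$. Then $\sum|b'_u|<\sum|b_u|$.

Since $\sum_{j=1}^{n-1}p^{-j}<1$ and $C$ is large, $p^s|b'_s|>\sum_{s-n<u<s}p^u|b'_u|$. So any signs $\epsilon$ with $\epsilon b'\in\Ccal_S$ have $\epsilon_s=\delta$. Then $\epsilon b-\epsilon b'=p^{t-s}e_s\pm e_t\in\Ccal_S$. Hence $\nu_S(b')\geq\nu_S(b)$. According as $\delta=1$ or $-1$, we have the exact sequence
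\[
0\to\Lcal_{b'}\to\Lcal_b\to\Lcal_b|_{Y_{S\setminus t}}\to0\qquad\text{or}\qquad
0\to\Lcal_b\to\Lcal_{b'}\to\Lcal_{b'}|_{Y_{S\setminus t}}\to0 .
\]
The claim follows from Lemma \ref{res} and the induction hypothesis.

Finally, write $\mathcal A|_{Y_S}=\Lcal_{a_0}$. The cones are closed, so $\nu_S(ma+Na_0)\geq\nu_S(a)$ for large $m$. Apply the claim to $b=ma+Na_0$.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proposition}\label{higher}
If $q<\nu_S(a)$, then $H^q(Y_S,\Lcal_a)=0$.
\end{proposition}

\begin{proof}
We use induction on $q$, and show that Frobenius is injective by the method of Hara \cite{Ha}. Put $\Lcal=\Lcal_a$, and write $\Omega^j$ for $\Omega^j_{Y_S}(\log\partial)$. We have $\nu_S(pa)=\nu_S(a)$. By \eqref{KS}, Lemma \ref{Lip} and the induction hypothesis,
\[
H^i(\Omega^j\otimes\Lcal)=H^i(\Omega^j\otimes\Lcal^p)=0\qquad\text{for }j\geq1,\ i+j\le q .
\]
The complex $\mathcal K=\phi_*\Omega^\bullet\otimes\Lcal$ has terms $\phi_*(\Omega^j\otimes\Lcal^p)$. By the Cartier isomorphism, its cohomology sheaves are $\Omega^j\otimes\Lcal$. The two hypercohomology spectral sequences show that both maps
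\[
H^q(\Lcal)\to\mathbb H^q(\mathcal K)\to H^q(\Lcal^p)
\]
are injective. Iterating, $H^q(\Lcal)$ embeds in $H^q(\Lcal^{p^e})$, which vanishes for large $e$ by Lemma \ref{asymp}.
\end{proof}

This is the first assertion of Theorem B. For the second, suppose $H^q(Y_S,\Lcal_a)\neq0$, and let $P$ be the set of even $s$ with $a_s<0$. We may assume $P\neq\emptyset$. Push $\Lcal_a$ forward to the variety $X'$ of Proposition \ref{structure}. The result sits in degree $|P|$, and is filtered by bundles
\[
\bigotimes_{s\text{ even}}\sL(b_s)(H_s)\otimes\bigotimes_{r\in O}\omega_r^{a_r},\qquad 0\le b_s\le|a_s| .
\]
Among all bundles of this form, choose one with nonzero cohomology in the least possible degree $q'$. Then $q'\le q-|P|$. By minimality, $H^{q'}$ stays nonzero when each $\sL(b_s)$ is enlarged to $\Sym^{b_s}$. Put $b_r=a_r$ for $r\in O$. Proposition \ref{higher} gives $J'$ with $|J'|\le q'$ and $\epsilon_{J'}b\in\Ccal_S$. We may remove the even elements from $J'$, since $b_s\geq0$ there. Then $J=J'\cup P$ satisfies $|J|\le q$ and $\epsilon_Ja\geq\epsilon_{J'}b$, so $\epsilon_Ja\in\Ccal_S$. \qed

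\subsection{Several primes above $p$}\label{general}
Suppose only that $p$ is unramified. Define the coordinates and cones separately on each Frobenius orbit of embeddings, with no condition on orbits disjoint from $S$. Then \S\ref{flag} still applies, and Proposition \ref{higher} holds with the same proof. Indeed, each step of the argument changes the weight within one orbit. On an orbit disjoint from $S$ the bundles $L_i|_{Y_S}$ are torsion, so \eqref{Serre} is again needed for only finitely many bundles.

\end{document}
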